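\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of the colour-energy lower bounds\\ for the Erd\H{o}s--Gy\'arf\'as function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, English, Heath and Krueger proved lower bounds on the Erd\H{o}s--Gy\'arf\'as function from the extremal numbers of subdivided cliques, theta graphs and subdivisions of $K_{3,b}$. We give a short elementary proof of their theorem in full. Their analysis of degenerate configurations is replaced by a greedy procedure that repeatedly adds a rainbow walk containing a new colour. The same proof covers subdivisions of $K_{s,b}$ for all $s\ge2$, and removes the restriction to colour energies of order at most six.
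\end{abstract}

\section{Introduction}

A \emph{$(p,q)$-colouring} of $K_n$ is an edge-colouring in which every $p$ vertices span at least $q$ colours. The Erd\H{o}s--Gy\'arf\'as function $f(n,p,q)$ is the least number of colours in such a colouring~\cite{EG}.

Let $F$ be a bipartite graph with $v$ vertices and $e$ edges, and let $r\ge2$ be an integer. Call $\alpha>0$ \emph{admissible} if $\ex(n,F)=O(n^{2-\alpha})$. Following~\cite{BEHK}, we say that $F$ is \emph{$(r,\alpha)$-nice} if $\alpha$ is admissible and
\begin{equation}\label{eq:goal}
f\left(n,\ rv,\ \binom{rv}{2}-(r-1)e+1\right)=\Omega\left(n^{\frac{\alpha r}{r-1}}\right).
\end{equation}
It is \emph{$r$-nice} if it is $(r,\alpha)$-nice for every admissible $\alpha$.

Let $K_t^+$ be $K_t$ with each edge replaced by a path of length $2$, and let $K_{s,b}^\ell$ be $K_{s,b}$ with each edge replaced by a path of length $\ell$. The theta graph $\Theta(\ell,b)$ consists of $b$ internally disjoint paths of length $\ell$ with the same two ends. Thus $\Theta(\ell,2)=C_{2\ell}$.

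\begin{theorem}\label{thm:main}
Let $r,s,b,\ell\ge2$ and $t\ge3$ be integers.
\begin{enumerate}
\item[(i)] $K_t^+$ is $2$-nice.
\item[(ii)] If $r\le\ell$, then $\Theta(\ell,b)$ is $(r,1-\frac1\ell)$-nice, and it is $r$-nice when $b=2$ or $b$ is sufficiently large in terms of $\ell$.
\item[(iii)] If $r(s-1)\le s\ell$, then $K_{s,b}^\ell$ is $(r,1-\frac{s-1}{s\ell})$-nice, and it is $r$-nice when $b$ is sufficiently large in terms of $s$ and $\ell$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
Pohoata and Sheffer~\cite{PS} introduced colour energy. Fish, Pohoata and Sheffer~\cite{FPS} introduced energy graphs and treated even cycles with $r=2$ and $C_8$ with $r=3$. The main theorem of Balogh, English, Heath and Krueger~\cite[Theorem~1.2]{BEHK} consists of (i), of (ii) for $r<\ell$, and of the first assertion of (iii) for
\[
s=3,\qquad b\ge3,\qquad r\le6,\qquad r<3\ell/2 .
\]
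They conjectured that $K_{s,b}^\ell$ is $r$-nice whenever $s\le b$ and $r(s-1)\le s\ell$. Li, Broersma and Wang~\cite{LBW} adapted the method to bipartite host graphs.

Some instances of \eqref{eq:goal} also follow from results on the stronger problem of finding disjoint colour-isomorphic copies of $F$, posed by Conlon and Tyomkyn~\cite{CT}. These are due to Xu and Ge~\cite{XG} for $K_t^+$, to Janzer~\cite{Jrainbow} for even cycles (with an extension to theta graphs noted in~\cite{BEHK}), and to Liu and Yang~\cite{LY} for $K_{s,b}^2$ with $r=2$. They concern particular values of $\alpha$. We know of no proof of the whole theorem of~\cite{BEHK} other than the original.

\paragraph{What is new.}
The main contribution is the proof. For theta graphs and $K_{3,b}^\ell$, the argument in~\cite{BEHK} uses a Tur\'an theorem to find a much larger graph of the same kind in the energy graph. Its projections to $K_n$ may be degenerate. They are analysed by a revealing algorithm that tracks three kinds of step in each coordinate, followed for $K_{3,b}^\ell$ by a long case analysis.

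For these two families we never look for a copy of $F$. We keep track of one number, edges minus vertices, and raise it greedily by adding rainbow walks that contain a new colour. This proves \eqref{eq:goal} without a Tur\'an theorem and without classifying degeneracies. It also removes the restrictions $s=3$ and $r\le6$. In particular, for $s,\ell\ge2$ it proves the conjecture above for large $b$. For small $b$, part (iii) gives the stated $\alpha$ only.

Several ingredients are borrowed, and we reprove them in the form we need. The energy graph and its random partition come from~\cite{FPS}. Passing to a proper colouring appears in~\cite{CT,BEHK}, and energy graphs of proper colourings appear in~\cite{Jrainbow}. Padding a configuration with extra edges goes back to~\cite{FPS}, and pendant edges are used for this in~\cite{BEHK}. Our observation about $K_t^+$ is the one in~\cite{BEHK}. Counting trees with prescribed leaves is standard; see~\cite{BC,Jsub}.

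\section{Setting up}

The definition of niceness includes an assertion about $\ex(n,F)$. For this assertion we quote the following results, where $s,b,\ell\ge2$.
\begin{itemize}
\item $\ex(n,\Theta(\ell,b))=O(n^{1+1/\ell})$~\cite{FS}, and this order is attained for $b\ge b_0(\ell)$~\cite{C}.
\item $\ex(n,K_{s,b}^\ell)=O(n^{1+\frac{s-1}{s\ell}})$~\cite{Jsub}, and this order is attained for $b\ge b_0(s,\ell)$~\cite{BC,Jsub}.
\end{itemize}
They say that the values of $\alpha$ in (ii) and (iii) are admissible, and are the largest admissible values when $b$ is large. We make no other use of them. Since \eqref{eq:goal} becomes weaker as $\alpha$ decreases, it remains to prove \eqref{eq:goal} in the following four cases.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
F & e & e-v & \alpha & \text{condition}\\ \hline
K_t^+ & t(t-1) & e/2-t & \text{any admissible value} & r=2\\
C_{2\ell} & 2\ell & 0 & \text{any admissible value} & r\le\ell\\
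\Theta(\ell,b) & b\ell & b-2 & 1-\frac1\ell & r\le\ell\\
K_{s,b}^\ell & sb\ell & (s-1)b-s & 1-\frac{s-1}{s\ell} & r(s-1)\le s\ell
\end{array}
\]
In every row $r(e-v)\le e-2$, that is, $(r-1)e\le rv-2$. Also $\alpha\le1$; in the first two rows this holds because trees are $F$-free.

Fix a large constant $K$, with $K>rv$ and $K\ge4e$, and then a sufficiently small $\varepsilon>0$. Both depend only on $F$, $r$ and $\alpha$. Suppose, for a contradiction, that for some $n\ge rv$ there is an $(rv,\binom{rv}2-(r-1)e+1)$-colouring of $K_n$ with at most $\varepsilon n^{\alpha r/(r-1)}$ colours.

The number of \emph{repetitions} in a subgraph of $K_n$ is its number of edges minus its number of colours. Adding edges cannot decrease this number, so
\begin{equation}\label{eq:local}
\text{every subgraph with at most $rv$ vertices has fewer than $(r-1)e$ repetitions.}
\end{equation}
A monochromatic star on $rv$ vertices would have $rv-2\ge(r-1)e$ repetitions. Hence each colour class has maximum degree less than $rv$, and splits greedily into at most $2rv$ matchings. Give each matching its own colour. This preserves \eqref{eq:local}. From now on the colouring is therefore proper, and the number of colours is
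\[
C\le 2rv\varepsilon\, n^{\alpha r/(r-1)}\le 2rv\varepsilon\, n^2 .
\]

Given a partition of $V(K_n)$ into sets $A_1,B_1,\dots,A_r,B_r$, the \emph{energy graph} is the bipartite graph with sides $A_1\times\dots\times A_r$ and $B_1\times\dots\times B_r$ in which $x$ and $y$ are adjacent if $x_1y_1,\dots,x_ry_r$ all have the same colour. We give the edge $xy$ that colour.

\begin{lemma}\label{lem:energy}
For some partition, the energy graph has a subgraph $\Gamma$ with $N\ge1$ vertices and minimum degree $\delta\ge KN^{1-\alpha}$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_C$ be the sizes of the colour classes. Their average is at least $n^2/(4C)$, which is at least $2r$ as $\varepsilon$ is small. By convexity, the number of sequences of $r$ distinct edges of one colour is at least
\[
\sum_{c=1}^C\max(m_c-r,0)^r\ge C\left(\frac{n^2}{8C}\right)^r .
\]
Put each vertex into one of the $2r$ sets, uniformly and independently. The edges of such a sequence are disjoint, so with probability at least $(2r)^{-2r}$ its $k$th edge joins $A_k$ to $B_k$ for every $k$. Distinct sequences with this property give distinct edges of the energy graph. As $\varepsilon$ is small, some partition therefore gives at least
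\[
(32r^2)^{-r}\,n^{2r}/C^{r-1}\ge Kn^{r(2-\alpha)}
\]
edges, on at most $n^r$ vertices. Repeatedly deleting vertices of degree less than $Kn^{r(1-\alpha)}$ cannot remove all these edges. The graph $\Gamma$ that remains has $\delta\ge Kn^{r(1-\alpha)}\ge KN^{1-\alpha}$.
\end{proof}

Fix this $\Gamma$, and note that $\delta\ge K$. For an edge $xy$ of $\Gamma$, the vertex $x$ and any one coordinate of $y$ determine the colour. Since the colouring of $K_n$ is proper, $x$ and the colour determine $y$. Thus:
\begin{itemize}
\item[(P)] The colouring of $\Gamma$ is proper, and distinct neighbours of a vertex of $\Gamma$ have no coordinate in common.
\end{itemize}

\section{Edges minus vertices}

The \emph{excess} of a graph is its number of edges minus its number of vertices. For a subgraph $H\subseteq\Gamma$, the \emph{projection} $H_k\subseteq K_n$ has the vertices $x_k$ for $x\in V(H)$ and the edges $x_ky_k$ for $xy\in E(H)$. The graphs $H_1,\dots,H_r$ are vertex-disjoint, and each has the same set of colours as $H$. Put
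\[
\rho(H)=\min_{1\le k\le r}\bigl(|E(H_k)|-|V(H_k)|\bigr).
\]
The next lemma bounds $\rho$ from above, and the one after it shows how to increase $\rho$.

\begin{lemma}\label{lem:pad}
Every nonempty $H\subseteq\Gamma$ with at most $e$ edges has $\rho(H)<e-v$.
\end{lemma}

\begin{proof}
Otherwise $U=H_1\cup\dots\cup H_r$ has at most $re$ edges and excess at least $re-rv$. We add pendant edges to $U$ until it has exactly $re$ edges. This preserves the excess, so $U$ never has more than $rv$ vertices.

Fix $x\in V(H)$. While $U$ has fewer than $re$ edges, choose a neighbour $y$ of $x$ in $\Gamma$ with no coordinate in $U$. This is possible by (P), since $\delta>rv$. Add $x_1y_1,\dots,x_ry_r$ one at a time, stopping if the number of edges reaches $re$.

At the end, every colour of $U$, except possibly the last one added, appears at least $r$ times. So $U$ has at most $e$ colours, and hence at least $(r-1)e$ repetitions. This contradicts \eqref{eq:local}.
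\end{proof}

A walk is \emph{rainbow} if its steps all have different colours.

\begin{lemma}\label{lem:ear}
Let $H\subseteq\Gamma$, and let $W$ be a rainbow walk in $\Gamma$ with both ends in $H$. If $W$ has a colour that does not appear in $H$, then $\rho(H\cup W)\ge\rho(H)+1$.
\end{lemma}

\begin{proof}
Fix $k$. The $k$th coordinates of $W$ form a walk in $K_n$ with both ends in $H_k$. This walk is rainbow, so it repeats no edge. Call its vertices and edges \emph{new} if they are not in $H_k$. By hypothesis there is a new edge.

Every new vertex is entered along a new edge. The last new edge does not enter a new vertex, because after it the walk either stops or continues along an edge of $H_k$. So there are more new edges than new vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We obtain a contradiction in each row of the table.

\subsection*{Subdivided cliques and cycles}

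Here $\Gamma$ has at least $KN^{2-\alpha}/2$ edges. Since $\alpha$ is admissible and $K$ is large, $\Gamma$ contains a copy $H$ of $F$. We show that every $H_k$ has excess at least $e-v$, contradicting Lemma~\ref{lem:pad}.

If $F=C_{2\ell}$, then $H_k$ has minimum degree at least $2$ by (P). So its excess is at least $0=e-v$.

If $F=K_t^+$, consider the $t$ vertices of $H$ that come from $K_t$. Any two have a common neighbour. So they lie on the same side of $\Gamma$, and by (P) their $k$th coordinates are distinct. These coordinates form an independent set in $H_k$, and by (P) each has degree at least $t-1$. Thus $H_k$ has at least $t(t-1)=e$ edges and at most $v$ vertices.

\subsection*{Theta graphs and subdivided complete bipartite graphs}

Now let $F$ be $\Theta(\ell,b)$ or $K_{s,b}^\ell$. All walks below are in $\Gamma$ and have length $\ell$. By (P), a walk is determined by its first vertex and its sequence of colours. Hence:
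\begin{itemize}
\item[(W)] If $H\subseteq\Gamma$ has at most $e$ edges, then at most $e^\ell$ walks from a given vertex use only colours of $H$.
\end{itemize}

\begin{lemma}\label{lem:few}
For any $x,y\in V(\Gamma)$, possibly equal, there are at most $e^\ell$ rainbow walks from $x$ to $y$.
\end{lemma}

\begin{proof}
Suppose there are more. Put $m=e-v+2$; the table shows that $0<m\ell\le e$. Start with the edgeless graph $H$ on $\{x,y\}$, so that $\rho(H)\ge-2$. While $H$ has at most $e$ edges, (W) gives a rainbow walk from $x$ to $y$ with a colour not in $H$. Adding it to $H$ raises $\rho$ by at least $1$, by Lemma~\ref{lem:ear}. After $m$ such steps, $H$ has at most $e$ edges and $\rho(H)\ge m-2=e-v$. This contradicts Lemma~\ref{lem:pad}.
\end{proof}

\paragraph{The case $F=\Theta(\ell,b)$.}
Here $\delta\ge KN^{1/\ell}$. When we build a rainbow walk from a fixed vertex, (P) leaves at least $\delta-e\ge\delta/2$ choices at each step. This gives at least $(\delta/2)^\ell\ge(K/2)^\ell N>e^\ell N$ rainbow walks. More than $e^\ell$ of them have the same last vertex, contradicting Lemma~\ref{lem:few}.

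\paragraph{The case $F=K_{s,b}^\ell$.}
Here $\delta\ge KN^{(s-1)/(s\ell)}$. A \emph{spider} is a sequence of $s$ walks, its \emph{legs}, that start at a common \emph{centre} and together use $s\ell$ different colours. Vertices may repeat. Choosing the centre and then one edge at a time as above, we find at least
\[
N(\delta/2)^{s\ell}\ge(K/2)^{s\ell}N^s>se^{s\ell}N^s
\]
spiders, since $K\ge4e$. So there are $z^1,\dots,z^s\in V(\Gamma)$ and a family $\mathcal S$ of more than $se^{s\ell}$ spiders whose $i$th leg ends at $z^i$ for every $i$.

Let $H\subseteq\Gamma$ contain $z^1,\dots,z^s$ and have at most $e$ edges. We count the spiders in $\mathcal S$ with a leg that uses only colours of $H$. There are $s$ choices for the index $i$ of this leg. By (W), there are at most $e^\ell$ choices for the leg itself, read backwards from $z^i$. This fixes the centre, so Lemma~\ref{lem:few} leaves at most $e^\ell$ choices for each other leg. The total is at most $se^{s\ell}<|\mathcal S|$.

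Hence some spider in $\mathcal S$ has, on every leg, a colour not in $H$. Add its centre to $H$, which lowers $\rho$ by at most $1$. Then add its legs one at a time. Different legs share no colour, so Lemma~\ref{lem:ear} applies to each. In total we have added at most $s\ell$ edges and raised $\rho$ by at least $s-1$.

Start from the edgeless graph on $\{z^1,\dots,z^s\}$, which has $\rho\ge-s$, and do this $b$ times. The resulting graph $H$ has at most $sb\ell=e$ edges, and
\[
\rho(H)\ge(s-1)b-s=e-v .
\]
This contradicts Lemma~\ref{lem:pad} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
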